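\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\cf}{\mathcal F}
\newcommand{\ci}{\mathcal I}
\newcommand{\cm}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\1}{\mathbf 1}
\newcommand{\sca}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Heat equation with a potential mixing only in time]{The nonlinear heat equation with a potential mixing only in time: white noise limits and a second noise}
\author{Claude}
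\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat equation on $(0,1)$ with forcing $f(Y)\xi^n$, where the random fields $\xi^n$ may approximate space-time white noise. We assume strong mixing in time, local moment bounds and a variance bound. No other decorrelation in space is required. After subtracting deterministic local counterterms, we prove tightness and identify every limit. It solves an It\^o equation with forcing $f(Y)\dot W+ff'(Y)\dot Z$, where $\dot W$ is the limit of $\xi^n$ and $\dot Z$ is a second Gaussian noise, of trace class, produced by the fluctuations of the divergent It\^o--Stratonovich correction. For stationary fields, ergodicity in space, without any rate, makes $Z$ vanish. We also obtain the It\^o limit for the planar Donsker kernels and for the cylindrical Donsker and Kac--Stroock approximations, and we exhibit a noise with the covariance of the Donsker kernels for which $Z\neq0$.
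\end{abstract}

\keywords{convergence in law; stochastic heat equation; space-time white noise; Wong--Zakai approximation; strong mixing}
\subjclass[2020]{60H15, 60F17, 60H17}

\maketitle

\section{Introduction and main results}

Our starting point is a question raised by Deya, Jolis and Quer-Sardanyons \cite{DJQ} about the equation
\begin{equation}\label{eq:start}
\partial_tY^n=\Delta Y^n+f(Y^n)\,\xi^n,\qquad (t,x)\in[0,T]\times[0,1],
\end{equation}
with Dirichlet boundary conditions. If $\xi^n$ converges in law to space-time white noise, what is the limit of $Y^n$? For constant $f$, Bardina, Jolis and Quer-Sardanyons \cite{BJQ} showed that moment bounds on linear functionals of $\xi^n$ are enough to pass to the limit. For nonlinear $f$, the authors of \cite{DJQ} replaced white noise by a trace-class noise. They approximated each Fourier mode by a random walk or a Kac--Stroock process, and proved convergence to the Stratonovich solution.

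\smallskip

The white noise case has since been studied with regularity structures \cite{Hai14}. Hairer and Pardoux \cite{HP} proved that, for mollified Gaussian noise, the solutions converge to the It\^o solution once counterterms are subtracted (see \cite{GT} for another proof when $f$ is linear). Chandra and Shen \cite{CS} extended this to stationary fields whose cumulants of all orders decay exponentially in space and time. For the KPZ equation and for polymers we refer to \cite{HS,Par}. The general theories of \cite{CH,Duch,LOTT,HSt} assume cumulant bounds or a spectral gap inequality. All these results constrain the dependence of \emph{nonlinear} functionals of the noise in the space variable.

For ordinary differential equations, mixing in time is the classical hypothesis of diffusion approximation \cite{Kha,PK}. It also suffices for the linear heat equation when the limiting noise is regular in space \cite{GB}. We show that it suffices for the nonlinear equation up to and including white noise, and that a new term can then appear in the limit.

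\smallskip

Let $\ep=\ep_n\to0$, so that $\ep^2$ will be the correlation time. To include noises which are rough in space, we take $\xi^n_t=\partial_xA^n_t$, where $(A_t^n)_{t\in\R}$ is a measurable process with values in $\mathcal C([0,1])$. Thus $\xi^n_t$ can be integrated against piecewise Lipschitz functions, and $\xi^n_t(J)$ denotes the mass of an interval $J$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{hypothesis}\label{hyp}
The fields $\xi^n$ are centred, and the following bounds hold uniformly in $n$ and $t$.
\begin{itemize}
\item[(H1)] For every $p$, $\|\xi^n_t(J)\|_p\le C_p\,\ep^{-1}|J|^{1/2}$ whenever $|J|\le\ep$.
\item[(H2)] $\|\int\sca{\xi^n_s,\vp_s}\,ds\|_2\le C\|\vp\|_{L^2(\R\times[0,1])}$ for every deterministic, compactly supported $\vp$ with $\vp$ and $\partial_x\vp$ bounded.
\item[(H3)] $|P(A\cap B)-P(A)P(B)|\le\alpha(r)$ for $A\in\sigma(\xi^n_s,\,s\le t)$ and $B\in\sigma(\xi^n_s,\,s\ge t+r\ep^2)$, where $\alpha$ decreases to zero faster than any power.
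\end{itemize}
\end{hypothesis}

Condition (H1) holds, for instance, if $\|\xi^n(t,x)\|_p\le C_p\ep^{-3/2}$. Condition (H2) says that the covariance is dominated by that of white noise, and it is the only restriction on the dependence in space.

Fix integers $h=h_n\ge\log^2\ep$ with $h_n=\ep^{-o(1)}$ and $\alpha(h_n)=O(\ep^N)$ for every $N$; they exist by a diagonal argument. Let $S_t$ be the Dirichlet heat semigroup. For $g\in\mathcal C^1([0,1])$, set $W^n_t(g):=\int_0^t\sca{\xi^n_s,g}\,ds$ and
\begin{equation}\label{eq:Z}
Z^n_t(g):=\sum_{0\le i<\lfloor t/\ep^2\rfloor}\int_{i\ep^2}^{(i+1)\ep^2}\!\!\int_{(i-h)\ep^2}^s\Big(\sca{\xi^n_s,g\,S_{s-r}\xi^n_r}-E\sca{\xi^n_s,g\,S_{s-r}\xi^n_r}\Big)\,dr\,ds .
\end{equation}
The expectation subtracted here is the It\^o--Stratonovich correction, typically of order $\ep^{-1}$. The limits of $Z^n$ do not depend on the choice of $h_n$ (Lemma \ref{lem:Z}).

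The counterterms are indexed by the sets $\cm_k$ of monomials $f^{(a_1)}\cdots f^{(a_k)}$ with $a_1+\dots+a_k=k-1$, namely
\[
\cm_2=\{ff'\},\qquad\cm_3=\{ff'^2,\ f^2f''\},\qquad\cm_4=\{ff'^3,\ f^2f'f'',\ f^3f'''\}.
\]
We consider the renormalised version of \eqref{eq:start},
\begin{equation}\label{eq:ren}
\partial_tY^n=\Delta Y^n+f(Y^n)\xi^n-\sum_{k=2}^4\sum_{F\in\cm_k}C^n_F\,F(Y^n)-b^nf'(Y^n)^2\partial_xY^n,\qquad Y^n_0=\psi .
\end{equation}
Throughout, $f$ is smooth with $f'$ bounded, and $\psi\in\mathcal C^1([0,1])$ vanishes at $0$ and $1$. Equation \eqref{eq:ren} has a pathwise mild solution in $\mathcal C^1$ up to an explosion time. Convergence in law of $Y^n$ includes the assertion that this time exceeds $T$ with probability tending to one.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp} and fix $\kappa>0$.
\begin{itemize}
\item[(i)] Every subsequence has a further subsequence along which the finite-dimensional laws of $(W^n,Z^n)$ converge. Any limit $(W,Z)$ is centred Gaussian, continuous in time, has independent increments, and satisfies
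\[
\|W_t(g)-W_s(g)\|_2^2\le C|t-s|\,\|g\|_{L^2}^2,\qquad\|Z_t(g)-Z_s(g)\|_2^2\le C|t-s|\,\|g\|_{L^1}^2 .
\]
\item[(ii)] There are deterministic functions $C^n_F=O(\ep^{k/2-2-\kappa})$, $F\in\cm_k$, and $b^n=O(\ep^{-\kappa})$ of $(t,x)$, computed from the moments of $\xi^n$ of order at most four, with the following property. For all $f$ and $\psi$, along any subsequence as in (i), $Y^n$ converges in law in $\mathcal C([0,T]\times[0,1])$, jointly with $(W^n,Z^n)$, to the It\^o solution of
\begin{equation}\label{eq:lim}
\partial_tY=\Delta Y+f(Y)\dot W+ff'(Y)\dot Z,\qquad Y_0=\psi .
\end{equation}
\item[(iii)] This limit solves $\partial_tY=\Delta Y+f(Y)\dot W$ for every $f$ if and only if $Z=0$.
\item[(iv)] If the law of $\xi^n$ is invariant under the time shift by $\ep^2$, the coefficients can be chosen independent of $t$. They can be chosen constant if $\xi^n$ is the restriction of a field on $\R^2$ whose law is invariant under this shift and under a space shift by $a_n\ep$, with $a_n\in[1,2]$.
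\end{itemize}
\end{theorem}

The second bound in (i) says that $Z$ has a bounded covariance kernel, so it is a trace-class noise. For a rescaled stationary field the result takes a simple form. In the next two statements, $\dot{\mathcal W}$ is a standard space-time white noise.

\begin{theorem}\label{thm:stat}
Let $V$ be a measurable, centred, stationary field on $\R^2$ with finite moments of all orders and integrable covariance. Assume that $t\mapsto V(t,\cdot)$ is strongly mixing, with coefficients decaying faster than any power. Let $\xi^n(t,x)=\ep^{-3/2}V(t/\ep^2,x/\ep)$ and $\sigma^2=\int_{\R^2}E[V(0)V(z)]\,dz$. Then, for suitable constants $C^n_F$ and $b^n$, $Y^n$ converges in law to the It\^o solution of
\[
\partial_tY=\Delta Y+\sigma f(Y)\dot{\mathcal W}+\varsigma\,ff'(Y)\dot\beta ,
\]
where $\beta$ is a real Brownian motion independent of $\mathcal W$ and $\varsigma$ is given by \eqref{eq:varsigma}. If $V$ is ergodic under space translations, then $\varsigma=0$. If its covariance is even in $x$, then $b^n=0$.
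\end{theorem}

We next turn to the approximations considered in \cite{BJQ,DJQ}, for which $\ep=n^{-1/2}$. Let $(\eta_{ik})$ be i.i.d.\ centred variables with unit variance and finite moments of all orders. Let $(v^k)_{k\ge1}$ be either the processes $v^k_t=\eta_{\lceil t\rceil k}$ (\emph{Donsker case}), or independent stationary processes on $\{-1,1\}$ changing sign at rate one (\emph{Kac--Stroock case}).

\begin{theorem}\label{thm:ex}
Choose the coefficients in \eqref{eq:ren} as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] Let $\xi^n_t=\sqrt n\sum_{k\ge1}v^k_{nt}\,e_k$, for any orthonormal basis $(e_k)$ of $L^2(0,1)$. Then $b^n=0$, the $C^n_F$ do not depend on time, and $Y^n$ converges in law to the It\^o solution of $\partial_tY=\Delta Y+f(Y)\dot{\mathcal W}$.
\item[(ii)] The same holds, with constant $C^n_F$, for the planar Donsker kernels $\xi^n(t,x)=n\,\eta_{\lceil nt\rceil\lceil nx\rceil}$.
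\item[(iii)] In (ii), replace $\eta_{ik}$ by $H_i(k/n)\,\eta_{ik}$, where the $H_i$ are i.i.d.\ uniformly bounded random continuous functions, independent of $\eta$, with $E[H_1(x)^2]=1$. The covariance of $\xi^n$ is unchanged. Yet $Y^n$ converges in law to the solution of \eqref{eq:lim} where $W=\mathcal W$ and $Z$ is an independent Wiener process with covariance kernel
\[
\frac4{9\pi}\operatorname{Cov}\big(H_1(x)^2,H_1(y)^2\big).
\]
\end{itemize}
\end{theorem}

Part (i) treats the approximations of \cite[Theorem 1.2]{DJQ} with the identity as covariance operator, and part (ii) answers the question of \cite{DJQ} for the Donsker kernels of \cite{BJQ}. The kernels in (iii) satisfy all the hypotheses of \cite{BJQ}, as one sees by conditioning on $H$. So the additive equation does not distinguish (ii) from (iii), while the multiplicative one does.

\smallskip

The proof has two parts.

\noindent\emph{(a)} We expand the forcing to fourth order over short time windows. We show that the counterterms can cancel its systematic part, so that the forcing equals an It\^o sum against $(W^n,Z^n)$ up to a power of $\ep$.

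\noindent\emph{(b)} We pass to the limit in these sums with martingale inequalities, in which (H2) controls the conditional variances.

\smallskip

Section \ref{sec:prel} sets up the norms and the consequences of mixing. Parts (a) and (b) are carried out in Sections \ref{sec:exp} and \ref{sec:law}. Two appendices contain the heat kernel estimates and an a priori bound on the solution.

\begin{remark}
Here is a heuristic explanation for $Z$. During one correlation time the linear solution moves by $\ep^{1/2}$, so the second-order term is of size $\ep$. There are $\ep^{-2}$ such steps. Their mean adds up to $\ep^{-1}$, and their fluctuations add up to order one unless they average out in space. White noise is thus the borderline case for a theory based on mixing in time.
\end{remark}

\begin{remark}
The creation of a new noise by a second-order term is known in another regime, that of Gaussian noises rougher than white noise multiplied by a vanishing constant; see Hairer \cite{Hai25}, and Dareiotis and Gerencs\'er \cite{DG}, where the coefficient is also $ff'$. There the original noise disappears and the new one is white. Here both survive.
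\end{remark}

\begin{remark}
The monomials in \eqref{eq:ren} are those of \cite{HP,CS}, and the gradient term plays the role of the moving frame in \cite{HS,Par}. We do not use regularity structures. Our expansion over nested windows is in the spirit of the cumulant expansion of \cite{EKS}. It defines the coefficients by a finite recursion, and we make only those of order two explicit. The planar Kac--Stroock kernels of \cite{BJQ} do not satisfy (H3), and we claim nothing about them.
\end{remark}

The letter $C$ denotes constants independent of $n$, and $n$ is always large. When $C$ is an exponent, it is an absolute constant.

\section{Preliminaries}\label{sec:prel}

Until the last step of Section \ref{sec:proof}, we assume that $f$ and all its derivatives are bounded.

\subsection{Microscopic variables and norms}

Set $\de=\sqrt\ep$, $D=[0,\de^{-2}]$, $\bar T=\lceil2T\de^{-4}\rceil$, and
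\[
u(t,x)=Y^n(\ep^2t,\ep x),\qquad V(t,x)=\ep^{3/2}\xi^n(\ep^2t,\ep x).
\]
Then $V$ satisfies Hypothesis \ref{hyp} on $D$ with $\ep$ replaced by $1$. Let $\cf_t$ and $\cf^t$ be its completed past and future at time $t$. Let $P_t$ be the Dirichlet heat semigroup on $D$, let $p_t$ be its kernel, and put $(\ci_s\mu)_t=\int_s^tP_{t-r}\mu_r\,dr$. Writing $C^n_F(\ep^2t,\ep x)=\de^{k-4}c_F(t,x)$, $c_2=c_{ff'}$ and $b^n(\ep^2t,\ep x)=b(t,x)$, equation \eqref{eq:ren} becomes $\partial_tu=\Delta u+R$, where $R=R^1+\dots+R^4$ and
\[
R^1=\de f(u)V,\qquad R^2=-\de^2f'(u)(c_2+b\,\partial_x)f(u),\qquad R^k=-\de^k\sum_{F\in\cm_k}c_FF(u)\quad(k=3,4).
\]

We write $X\prec a$, or $X=O_\prec(a)$, if $\|X\|_p\le C_{p,\kappa}\de^{-\kappa}a$ for all $p\geq1$ and $\kappa>0$, uniformly in all indices. This relation is preserved by products and by maxima over $\de^{-C}$ indices, and $h\prec1$. We write $O(\de^\infty)$ for a quantity which is $O_\prec(\de^N)$ for every $N$. The coefficients will be chosen so that, in the supremum norm,
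\begin{equation}\label{eq:coef}
b\prec1,\qquad c_F\prec1\quad(F\in\cm_2\cup\cm_3),\qquad c_F\prec\de^{-1/4}\quad(F\in\cm_4).
\end{equation}

Choose nodes $0=x_0<\dots<x_M=\de^{-2}$ with spacings in $[1,4]$. For $0<j<M$, let $\rho_j$ be the piecewise linear function with $\rho_j(x_l)=\1_{l=j}$. A \emph{cell} is a pair $Q=(i,j)$ with $i\in\mathbb Z$ and $0<j<M$. We attach to it
\[
z_Q=(i+1,x_j),\qquad\bx=x-x_j,\qquad\omega(x)=1+|x-x_j|,\qquad\mu_Q=\int_i^{i+1}\sca{\mu_t,\rho_j}\,dt .
\]
On a time window $I$ with integer endpoints, functions and forcings are measured by
\[
|g|_m=\sup_{I\times D}\frac{|g|+|\partial_xg|}{\omega^m},\qquad
|\mu|^-_m=\max_{[l,l+1]\subset I}\bigg\|\sup_{J=[x,x'],\,|J|\le1}\frac{|\mu_t(J)|}{\omega(x)^m|J|^{1/3}}\bigg\|_{L^8([l,l+1],dt)} ,
\]
where $l$ is an integer. For test functions we use
\[
[\phi]_i=\sum_j\sup\big(|\phi|+|\partial_x\phi|\big),\qquad[\phi]'_i=\sum_j\sup\big(|\partial_t\phi|+|\partial_t\partial_x\phi|+|\partial_x^2\phi|\big),
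\]
the suprema being over $(i,i+1]\times[x_j,x_{j+1}]$. The following facts are proved in Appendix A.

\begin{lemma}\label{lem:an}
On a window $[s,s+L]$ with $1\le L\le2\bar T$, and with constants depending on $m,m'$:
\begin{itemize}
\item[(a)] $|gg'|_{m+m'}\le|g|_m|g'|_{m'}$, \ $|g\mu|^-_{m+m'}\le C|g|_m|\mu|^-_{m'}$, and $|c\,g|^-_m+|c\,\partial_xg|^-_m\le C|g|_m\sup|c|$.
\item[(b)] $|\ci_s\mu|_m\le CL^{1+m/2}|\mu|^-_m$ and $|\mu_Q|\le C|\mu|^-_m$.
\item[(c)] $|\int_i^{i+1}\sca{\mu_t,\phi_t}dt|\le C|\mu|_0^-[\phi]_i$. If $\phi$ vanishes on $\partial D$, this integral differs from $\sum_j\phi(z_Q)\mu_Q$ by at most $C|\mu|^-_0[\phi]'_i$.
\item[(d)] $|V|^-_0\prec1$, and $\big\||V|_1^-\big\|_p\le C_pL$ for every $p$.
\end{itemize}
\end{lemma}

By (a), the map $u\mapsto R$ is locally Lipschitz with linear growth. Picard iteration, based on the integrable singularity \eqref{eq:sing}, gives a unique global adapted solution, continuous in time with values in $\mathcal C^1(D)$.

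Fix a small $\la>0$, to be chosen in Section \ref{sec:diag}, and set
\[
\ga=\la/10,\qquad\ell=\lceil\de^{-\la}\rceil .
\]
Let $|(t,x)|=|t|^{1/2}+|x|$, and let $\Gamma(t)$ be the smallest constant such that
\[
|\partial_xu|\le\Gamma(t)\quad\text{and}\quad|u(z)-u(z')|\le\Gamma(t)(1+|z-z'|)^{1/2}\qquad\text{on }[0,t]\times D .
\]
This is a continuous adapted process with $\Gamma(0)\le C\de$. Define
\[
\tau=\inf\{t:\Gamma(t)\ge\de^{1-\ga}\}\wedge\bar T,\qquad\bar u^s_t=P_{t-s}u_{s\wedge\tau}\quad(0\le s\le t).
\]
For $s<0$ we put $u_s=u_0$ and $\bar u^s=\bar u^0$. By odd reflection, $\bar u^s$ extends to a solution of the heat equation on $\R$. Hence $|\partial_x\bar u^s|\le\de^{1-\ga}$ and, for $s\geq0$ and $a,r\ge1$,
\begin{equation}\label{eq:ubar}
|\partial_x^a\bar u^s_{s+r}|\le C_a\de^{1-\ga}r^{1/4-a/2},\qquad|\partial^a_x\bar u^0_r|\le C_a\de^2r^{(1-a)/2}.
\end{equation}
Before time $\tau$ we have $|R^k|^-_0\prec\de^k$ for $k\le3$, and $|R^4|_0^-\prec\de^{15/4}$.

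\subsection{Tools from mixing theory}

We call a random function on $I\times D$ \emph{$s$-smooth} in two cases. The first is that it is deterministic with $|g|_0\le C$. The second is that it extends to an $\cf_s$-measurable smooth function on the $1$-neighbourhood of $I\times D$, which is bounded together with each of its derivatives by deterministic constants independent of $n$. Examples are $f^{(a)}(\bar u^s)$ if $I\subset[s+2,\infty)$, $f^{(a)}(P_1u_{s\wedge\tau})$, and bounded $\cf_s$-measurable constants.

For a random multilinear form $\Theta$, let $\bar\Theta$ be the deterministic form $g\mapsto E\,\Theta(g)$, and let $\Theta^\circ=\Theta-\bar\Theta$. When $\bar\Theta$ is evaluated at random functions, these are not averaged.

\begin{lemma}\label{lem:dec}
Let $\Theta$ be an $\cf^{s+h}$-measurable $k$-linear form with $|\Theta(g_1,\dots,g_k)|\le A\prod|g_l|_0$, and let $g=(g_1,\dots,g_k)$ consist of $s$-smooth functions. Then, for all $p$ and $N$,
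\[
\big\|E[\Theta(g)\,|\,\cf_s]-\bar\Theta(g)\big\|_p\le C_{p,N}\de^N\|A\|_{2p}.
\]
\end{lemma}

\begin{proof}
We use the mixing inequality \cite[Lemma 2.1]{McL}: if $X$ is $\cf^{s+r}$-measurable, then
\begin{equation}\label{eq:mcl}
\|E[X|\cf_s]-EX\|_p\le6\,\alpha(r)^{1/p-1/q}\|X\|_q,\qquad1\le p\le q .
\end{equation}
Deterministic arguments can be absorbed into $\Theta$. Multiply each of the others by a cutoff and expand it in a Fourier series on a square of side $\de^{-5}$. This writes it as $\sum_\iota a_\iota e_\iota$, with $e_\iota$ deterministic, $a_\iota$ measurable for $\cf_s$, and $\sum\|a_\iota\|_\infty|e_\iota|_0\le C\de^{-10}$. Now apply \eqref{eq:mcl} term by term with $q=2p$, and recall that $\alpha(h)=O(\de^\infty)$.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $(\mathcal G_i)$ be a filtration, let $M_i$ be $\mathcal G_{i+1}$-measurable, and let $L\ge1$, $p\ge2$. Then
\[
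\Big\|\sum M_i\Big\|_p\le C_pL\bigg\{\Big\|\Big(\sum E[M_i^2|\mathcal G_{i-L}]\Big)^{1/2}\Big\|_p+\Big(\sum\|M_i\|_p^p\Big)^{1/p}\bigg\}+\sum\|E[M_i|\mathcal G_{i-L}]\|_p ,
\]
and each term in braces is at most $(\sum\|M_i\|_p^2)^{1/2}$.
\end{lemma}

\begin{proof}
Along each residue class modulo $L+1$, the variables $M_i-E[M_i|\mathcal G_{i-L}]$ are martingale differences. Apply the Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Bur} to each class. The last assertion follows from Minkowski's inequality and $\ell^2\subset\ell^p$.
\end{proof}

The next lemma shows why (H2) suffices: mixing in time turns it into a bound on all moments.

\begin{lemma}\label{lem:first}
For $0\le i<\bar T$, let $G^i$ be $(i-h)$-smooth on $[i,i+1]\times D$, with $|G^i|\le a$. Then, for deterministic $\phi$,
\[
\sum_i\int_i^{i+1}\sca{V_t,\phi_tG^i_t}\,dt\prec a\|\phi\|_{L^2}+\max_i[\phi]_i .
\]
\end{lemma}

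\begin{proof}
The $i$th term $M_i$ satisfies $M_i\prec[\phi]_i$. It is linear in $G^i$, and $M_i^2$ is bilinear. Lemma \ref{lem:dec} and (H2) give $E[M_i|\cf_{i-h}]=O(\de^\infty)[\phi]_i$ and
\[
E[M_i^2|\cf_{i-h}]\le Ca^2\|\phi\|^2_{L^2([i,i+1]\times D)}+O(\de^\infty)[\phi]_i^2 .
\]
Apply Lemma \ref{lem:mart} with $L=h$ and $p$ arbitrarily large.
\end{proof}

\subsection{The limit equation}\label{sec:limeq}

Let $(W,Z)$ be as in Theorem \ref{thm:main}(i), in a filtration for which its increments are independent of the past. For $N\in\{W,Z\}$ and $\Phi$ predictable, the It\^o integral $\int\sca{\Phi_s,dN_s}$ has quadratic variation at most $C\int\|\Phi_s\|^2_{L^2}ds$. This is the only property of white noise used in the classical construction of mild solutions \cite[Chapter 3]{Wal}. The functions $f$ and $ff'$ are locally Lipschitz with linear growth as soon as $f'$ is bounded. Hence \eqref{eq:lim} has a unique global continuous mild solution, which is a measurable function of $(W,Z)$. By variation of constants, any continuous adapted process which satisfies \eqref{eq:lim} when tested against each $\sin(\pi lx)$ is this solution.

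\section{An expansion of the equation}\label{sec:exp}

\subsection{Statement of the expansion}

We split the forcing as $R=R^\flat+R^\sharp$, where
\[
R^\flat_t=\de f(\bar u^{i-h}_t)V_t,\qquad t\in(i,i+1].
\]
By Duhamel's formula and Lemma \ref{lem:an}, $|u-\bar u^{i-h}|_0\prec\de$ on $[i,i+1]$ when $i+1\le\tau$. Therefore
\begin{equation}\label{eq:sharp}
|R^\sharp|^-_0\prec\de^2\qquad\text{on }[0,\lfloor\tau\rfloor].
\end{equation}
For an integer $r\ge1$, let $\zeta^r_i(g)$ be the variable $\int_i^{i+1}\sca{V_t,g\,(\ci_{i-r}V)_t}\,dt$ minus its mean, and let $\zeta_i=\zeta_i^h$. With $\hat g(x)=\ep g(\ep x)$, we have
\begin{equation}\label{eq:WZ}
W^n_t(g)=\de\int_0^{t/\ep^2}\sca{V_s,\hat g}\,ds,\qquad Z^n_t(g)=\de^2\sum_{0\le i<\lfloor t/\ep^2\rfloor}\zeta_i(\hat g).
\end{equation}

Let $d=\de^{-1/4}$. A cell is \emph{interior} if $d\le i<\bar T$ and $\operatorname{dist}(x_j,\partial D)\ge d$. For deterministic weights $(\phi_Q)$ on the interior cells, put $\|\phi\|_{2,1}^2=\sum_i(\sum_j|\phi_{(i,j)}|)^2$. A family $(N_Q)$ is \emph{negligible} if, for some $\nu>0$,
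\[
\1_{\tau\ge t}\sum_{Q:\,i<t}\phi_QN_Q\prec\de^{2+\nu}\|\phi\|_{2,1}\qquad\text{for all weights and all integers }t\le\bar T .
\]
We write $\equiv$ for equality up to a negligible family, and we use two criteria.

\begin{itemize}
\item[(N1)] If $\1_{\tau\ge i+1}N_Q\prec\de^{4+\nu}$, then $(N_Q)$ is negligible, by the Cauchy--Schwarz inequality.
\item[(N2)] Call $(N_Q)$ \emph{centred with memory $L$} if, for some integer $q\ge0$, each $N_Q$ is $\cf_{i-q+1}$-measurable and $E[N_Q|\cf_{i-q-L}]=O(\de^\infty)$. If also $N_Q\prec a$, with $a\ge\de^{20}$, then Lemma \ref{lem:mart} gives $\sum\phi_QN_Q\prec La\|\phi\|_{2,1}$.
\end{itemize}

\begin{theorem}\label{thm:exp}
If $\la$ is small enough, there are coefficients satisfying \eqref{eq:coef}, with $c_F\prec\ell^C$ for $F\in\cm_4$, which are computed from the moments of $V$ of order at most four, and such that for all $f$ and $\psi$,
\[
R^\sharp_Q\equiv\de^2\,ff'\big(u_{(i-2h)\wedge\tau}(x_j)\big)\,\zeta_i(\rho_j).
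\]
They can be chosen as stated in Theorem \ref{thm:main}(iv).
\end{theorem}

In the proof, identities and bounds which involve the unstopped solution at a cell $(i,j)$ are understood on the event $\{\tau\ge i+1\}$. The centred families will be built from the stopped solution, so they are defined on all of $\Omega$.

\subsection{Diagrams}\label{sec:diag}

Fix a cell $Q$ and $L\in\{h,\ell\}$. A \emph{diagram} of order $k\le4$ and range $L$ is an expression
\[
\mathcal D=\de^k\,\Theta\big(f^{(a_1)}(u),\dots,f^{(a_k)}(u)\big),\qquad a_1+\dots+a_k=k-1 .
\]
Here $\Theta$ is a $k$-linear form acting on functions on a window $[i-NL,i+1]$, where $N$ is bounded by an absolute constant. It is measurable with respect to $V$ on this window, it does not depend on $f$ or $u$, and
\[
|\Theta(g_1,\dots,g_k)|\le A\prod|g_l|_{m_l}\quad\text{whenever }\sum m_l\le4,\qquad\text{with }A\prec L^C .
\]
The \emph{mean} $\bar{\mathcal D}$ is obtained by replacing $\Theta$ with $\bar\Theta$. A diagram is \emph{deterministic} if $\Theta$ is. For $k\le3$, $R^k_Q$ is a sum of diagrams of order $k$.

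\begin{lemma}\label{lem:diag}
Let $\mathcal D$ be as above, and assume that $s=i-(N+1)L\ge0$. Then
\begin{equation}\label{eq:diag}
\mathcal D=\bar{\mathcal D}+\de^k\Theta^\circ\big(f^{(a_1)}(\bar u^s),\dots,f^{(a_k)}(\bar u^s)\big)+\sum\mathcal D'+O_\prec(\de^{19/4}L^C).
\end{equation}
The second term is centred with memory $(N+1)L$ and is $O_\prec(\de^kL^C)$. The finite sum consists of diagrams of range $L$ and orders $k'\in\{k+1,\dots,4\}$. Their forms are built from $\Theta^\circ$, from $V$, and from the coefficients of order at most $k'-k$.
\end{lemma}

\begin{proof}
The assertion on the second term follows from Lemma \ref{lem:dec}. What is left of $\mathcal D$ after removing the first two terms is
\[
\de^k\Theta^\circ\big(f^{(a_1)}(u),\dots,f^{(a_k)}(u)\big)-\de^k\Theta^\circ\big(f^{(a_1)}(\bar u^s),\dots,f^{(a_k)}(\bar u^s)\big).
\]
We have $\bar u^s=u-w$, where $w=\sum_{l=1}^4\ci_sR^l$ and $|w|_0\prec\de L$. We expand around $u$, so that all the resulting terms are again expressed through the solution itself. The gradients of $u$ and $\bar u^s$ are at most one, so that, in the norm $|\cdot|_0$,
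\[
f^{(a)}(\bar u^s)=\sum_{m=0}^3\frac{(-w)^m}{m!}f^{(a+m)}(u)+O(|w|_0^4).
\]
Insert this and use multilinearity. The term without $w$ cancels. Each factor $\ci_sR^l$ with $l\le3$ brings $\de^l$, brings $l$ new arguments carrying $l-1$ derivatives, and adds one derivative to an old argument. The relation between the number of arguments and the number of derivatives is therefore preserved. By Lemma \ref{lem:an}, the terms of total order at most four are diagrams. All other terms have order at least five or contain $R^4$, and they are $O_\prec(\de^{19/4}L^C)$.
\end{proof}

The lemma will be applied a bounded number of times, so all the exponents $C$ are bounded independently of $\la$. \emph{We choose $\la\le1/100$ so small that all the powers $\ell^C$ in this section are at most $\de^{-1/8}$.} All windows attached to interior cells then lie in positive times.

Put $u_Q=u(z_Q)$ and $v=u-u_Q$. On a window of range $L$, the definition of $\tau$ gives $|v|_1\le C\de^{1-\ga}L^{1/4}$. By Taylor's formula,
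\begin{equation}\label{eq:taylor}
\Big|f^{(a)}(u)-\sum_{l<m}\frac{v^l}{l!}f^{(a+l)}(u_Q)\Big|_m\le C(\de^{1-\ga}L^{1/4})^m,\qquad m=1,2,3 .
\end{equation}
A \emph{local term} is a sum $\de^4\sum_{F\in\cm_4}m_{F,Q}F(u_Q)$, with deterministic numbers $m_{F,Q}\prec\ell^C$ which do not depend on $f$ or $\psi$.

\begin{lemma}\label{lem:loc}
Up to a negligible family, a diagram of order four is a local term, and a diagram of order three is its mean plus a local term.
\end{lemma}

\begin{proof}
For $k\ge3$, the second and last terms of \eqref{eq:diag} are negligible, by (N2) and (N1). If $k=4$, then \eqref{eq:taylor} with $m=1$ gives $\bar{\mathcal D}=\de^4\bar\Theta(1,1,1,1)\prod f^{(a_l)}(u_Q)+O_\prec(\de^{5-\ga}\ell^C)$. If $k=3$, apply this to the diagrams $\mathcal D'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}

We first take the coefficients of orders three and four to be arbitrary, subject to \eqref{eq:coef}. They are fixed in Step 5.

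\smallskip

\noindent\textbf{Step 1: the coefficients of order two.} Apply Lemma \ref{lem:diag} to $R^1_Q$, with $L=h$ and $N=0$. The mean is zero and the centred term is $R^\flat_Q$. The only diagram of order two which appears is $\de^2\Theta_2(f'(u),f(u))$, where
\[
\Theta_2(g_1,g_2)=\big(Vg_1\,\ci_{i-h}(g_2V)\big)_Q .
\]
Apply the lemma to this diagram, with $N=1$. For every cell with $i\ge2h$ we obtain
\begin{equation}\label{eq:step1}
R^\sharp_Q=M_Q+\de^2B(f'(u),f(u))+R^3_Q+R^4_Q+\sum\mathcal D'+O_\prec(\de^{19/4}).
\end{equation}
Here the $\mathcal D'$ have range $h$ and order three or four, and
\[
M_Q=\de^2\Theta_2^\circ\big(f'(\bar u^{i-2h}),f(\bar u^{i-2h})\big),\qquad B(g_1,g_2)=\bar\Theta_2(g_1,g_2)-\big(g_1(c_2+b\,\partial_x)g_2\big)_Q .
\]
We have $\Theta_2^\circ(1,1)=\zeta_i(\rho_j)$ and $|\bar u^{i-2h}-u_{(i-2h)\wedge\tau}(x_j)|_1\prec\de^{1-\ga}$. So $M_Q$ differs from the right-hand side in Theorem \ref{thm:exp} by a centred family with memory $2h$ and size $O_\prec(\de^{3-\ga})$. It remains to prove that $R^\sharp_Q\equiv M_Q$.

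The matrix $(\sca{\rho_j,\rho_l})$ is uniformly diagonally dominant. Hence:
\begin{equation}\label{eq:lift}
\begin{gathered}
\text{given numbers $(m_Q)$, there is a function $c$, constant in time on each $(i,i+1]$,}\\
\text{such that $c_Q=m_Q$ for all $Q$ and $\sup|c|\le C\sup|m_Q|$.}
\end{gathered}
\end{equation}
Let $\mathfrak e_i$ be the distribution $\int_i^{i+1}E[V_t\,(\ci_{i-h}V)_t]\,dt$. On $(i,i+1]\times(x_j,x_{j+1})$, let $c_2$ be the polynomial in $x$ of degree at most two with the same moments of orders $0,1,2$ as $\mathfrak e_i$ on $(x_j,x_{j+1})$. Use \eqref{eq:lift} to choose $b$ with
\begin{equation}\label{eq:b}
b_Q=\bar\Theta_2(1,\bx)-\bar\Theta_2(\bx,1).
\end{equation}
Then $c_2,b\prec1$. Since $\rho_j$ and $\bx\rho_j$ are piecewise quadratic,
\begin{equation}\label{eq:B}
B(1,1)=B(\bx,1)=B(1,\bx)=0 .
\end{equation}
The first identity, together with \eqref{eq:step1} and \eqref{eq:taylor}, yields a rough bound that we record for Step 4:
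\begin{equation}\label{eq:rough}
R^\sharp_Q=M_Q+O_\prec(\de^{3-\ga})\qquad\text{if }i\ge2h\text{ and }\operatorname{dist}(x_j,\partial D)\ge h .
\end{equation}

\smallskip

\noindent\textbf{Step 2: freezing the coefficients.} From now on $Q$ is interior. By Lemma \ref{lem:loc}, we can replace $\sum\mathcal D'$ in \eqref{eq:step1} with a local term and deterministic diagrams of order three and range $h$. Also $R^4_Q\equiv-\de^4\sum_{F\in\cm_4}(c_F)_QF(u_Q)$.

Apply \eqref{eq:taylor}, with $m=2$ to the deterministic diagrams of order three (including $R^3_Q$), and with $m=3$ to the term containing $B$. The errors are $O_\prec(\de^{5-3\ga})$. Apart from local terms and the contribution of $R^4_Q$, the difference $R_Q^\sharp-M_Q$ is then equivalent to a sum of terms of four kinds:
\begin{itemize}
\item[(T1)] $\de^3\big(m_{F,Q}-(c_F)_Q\big)F(u_Q)$ with $F\in\cm_3$, where $m_{F,Q}\prec1$ is deterministic and does not involve the coefficients of orders three and four;
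\item[(T2)] $\de^3G(u_Q)\,\Theta(v,1,1)$, up to a permutation of the arguments, where $\Theta$ is deterministic of range $h$ and $Gf\in\cm_4$;
\item[(T3)] $\de^2\big[\tfrac12ff'''(u_Q)B(v^2,1)+f'f''(u_Q)B(v,v)+\tfrac12f'f''(u_Q)B(1,v^2)\big]$;
\item[(T4)] $\de^2ff''(u_Q)B(v,1)$ and $\de^2f'^2(u_Q)B(1,v)$.
\end{itemize}

\smallskip

\noindent\textbf{Step 3: the terms (T2) and (T3).} Let $X=\ci_{i-\ell}V-(\ci_{i-\ell}V)(z_Q)$. We claim that, on a window of range $h$,
\begin{equation}\label{eq:v}
|v-\de f(u_Q)X|_1\prec\de^{1-\ga+\la/4}.
\end{equation}
Write $u=\bar u^{i-\ell}+\ci_{i-\ell}R$. By \eqref{eq:ubar}, $|\bar u^{i-\ell}-\bar u^{i-\ell}(z_Q)|_1\prec\de^{1-\ga}\ell^{-1/4}$. On $[i-\ell,i+1]$ we have $|R-\de f(u_Q)V|^-_1\prec\de^{2-\ga}\ell^{1/4}$. Lemma \ref{lem:an}(b) now gives \eqref{eq:v}.

In particular, both $v$ and $\de f(u_Q)X$ have norm $O_\prec(\de^{1-\ga})$. Replacing the first by the second in (T2) and (T3) therefore costs $O_\prec(\de^{4-2\ga+\la/4})=O_\prec(\de^{4+\la/20})$. The resulting terms have the form $\de^4F(u_Q)\,\Xi$, where $F\in\cm_4$, and $\Xi\prec\ell^C$ depends only on $V$ on $[i-\ell,i+1]$. These are diagrams of order four and range $\ell$, with form $\Xi\prod g_l(z_Q)$. By Lemma \ref{lem:loc}, they are equivalent to local terms.

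\smallskip

\noindent\textbf{Step 4: the terms (T4).} Let $\mathcal Tg=g(z_Q)+\partial_xg(z_Q)\,\bx$. By \eqref{eq:B}, each of these terms equals $\de^2G(u_Q)\Lambda(u)$, where $G\in\{ff'',f'^2\}$ and $\Lambda(g)$ is $B(g-\mathcal Tg,1)$ or $B(1,g-\mathcal Tg)$. The functional $\Lambda$ is deterministic, and $|\Lambda(g)|\prec|g-\mathcal Tg|_4$ on the window $[i-h,i+1]$. We decompose
\begin{equation}\label{eq:tele}
u=\ci_{i-\ell}R+\sum_r\big(\bar u^{i-r}-\bar u^{i-2r}\big)+\bar u^0,
\end{equation}
where $r$ runs over the numbers $\ell,2\ell,4\ell,\dots$ smaller than $i$. There are $O(\log(1/\de))$ of them.

The first term of \eqref{eq:tele} gives diagrams of range $\ell$ and orders three and four, and an error $O_\prec(\de^5\ell^C)$. The form of the diagram of order three is linear in $V$, so its mean is zero. By Lemma \ref{lem:loc}, this contribution is equivalent to a local term.

We show that the other terms of \eqref{eq:tele} are negligible. By Taylor's formula and \eqref{eq:ubar},
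\[
\Lambda(\bar u^0)\prec\de^2d^{-1/2},\qquad\Lambda(\bar u^{i-r}-\bar u^{i-2r})\prec\de^{1-\ga}r^{-3/4}.
\]
The first bound and (N1) dispose of $\bar u^0$. In the term indexed by $r$, replace $G(u_Q)$ with $G_r:=G(u_{(i-3r)\wedge\tau}(x_j))$. Since $|G(u_Q)-G_r|\le C\de^{1-\ga}r^{1/4}$, the second bound shows that this costs $O_\prec(\de^{4-2\ga}r^{-1/2})=O_\prec(\de^{4+3\la/10})$. We are left with
\begin{equation}\label{eq:far}
\de^2G_r\int_{(i-2r)^+}^{i-r}\sca{R^\flat_s+R^\sharp_s,k_s}\,ds,\qquad k_s(y):=\Lambda\big[(t,x)\mapsto p_{t-s}(x,y)\big].
\end{equation}
The kernel $k$ is deterministic, vanishes on $\partial D$, and satisfies $\partial_sk=-\partial_y^2k$. For $x'$ between $x_j$ and $x$ we have $1+|y-x_j|/\sqrt r\le\omega(x)(1+|y-x'|/\sqrt r)$. Taylor's formula and the Gaussian bounds \eqref{eq:gauss} therefore give
\begin{equation}\label{eq:k}
|\partial_y^ak_s(y)|\prec r^{-(3+a)/2}\big(1+|y-x_j|/\sqrt r\big)^{-2},\qquad a\le3 .
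\end{equation}
Hence $[k]_{i'}\prec r^{-1}$ and $[k]'_{i'}\prec r^{-2}$ on each of the at most $r$ time steps $(i',i'+1]$ in \eqref{eq:far}.

We simplify the part of \eqref{eq:far} containing $R^\sharp$ in three moves.
\begin{itemize}
\item We replace the integral with $\sum_{Q'}k(z_{Q'})R^\sharp_{Q'}$. By Lemma \ref{lem:an}(c) and \eqref{eq:sharp}, this costs $O_\prec(\de^4r^{-1})$.
\item We discard the cells $Q'$ not covered by \eqref{eq:rough}. By \eqref{eq:k}, their total weight is $O_\prec(hr^{-1}+hr^{-1/2})$, so this costs $O_\prec(\de^4r^{-1/2})$.
\item On the other cells we replace $R^\sharp_{Q'}$ with $M_{Q'}$. By \eqref{eq:rough}, this costs $O_\prec(\de^{5-\ga})$.
\end{itemize}
Since $r\ge\ell$, all these errors satisfy (N1). What remains of \eqref{eq:far} is the sum, over the lags $q=i-i'\in(r,2r]$, of
\[
\1_{i'\ge0}\,\de^2G_r\Big(\int_{i'}^{i'+1}\sca{R^\flat_s,k_s}\,ds+\sum_{j'}k(z_{Q'})M_{Q'}\Big),
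\]
where the sum runs over the retained cells $Q'=(i',j')$. The factor $G_r$ is bounded and $\cf_{i'-2h}$-measurable. For fixed $r$ and $q$, this family is thus centred with memory $2h$, and it is $O_\prec(\de^3/r)$. Summing (N2) over $q$ and $r$ gives the bound $O_\prec(\de^3\|\phi\|_{2,1})$, which is negligible.

\smallskip

\noindent\textbf{Step 5: the coefficients of orders three and four.} We have shown that
\[
R^\sharp_Q-M_Q\equiv\sum_{k=3}^4\de^k\sum_{F\in\cm_k}\big(m_{F,Q}-(c_F)_Q\big)F(u_Q).
\]
The numbers $m_{F,Q}$ are computed from the forms alone. They are therefore defined for all cells, and do not depend on $f$ or $\psi$. For $F\in\cm_k$, they involve only moments of $V$ of order at most $k$ and coefficients of order less than $k$. They are $O_\prec(1)$ if $k=3$ and $O_\prec(\ell^C)$ if $k=4$. Using \eqref{eq:lift}, first for $k=3$ and then for $k=4$, we choose $c_F$ so that
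\begin{equation}\label{eq:cF}
(c_F)_Q=m_{F,Q}.
\end{equation}
These coefficients satisfy \eqref{eq:coef}, and $R^\sharp_Q\equiv M_Q$.

\smallskip

\noindent\textbf{Step 6: invariant noises.} The construction commutes with integer time shifts and produces coefficients which are constant in time on each $(i,i+1]$. This proves the first assertion of Theorem \ref{thm:main}(iv).

For the second, take $x_j=ja_n$ for $j<M$. Perform the same construction on the whole line, with nodes $a_n\mathbb Z$ and the heat kernel of $\R$. The bounds $L^C$ persist, because $|V|^-_1$ can be used in place of $|V|_0^-$. The distribution $\mathfrak e_i$ is now periodic. Since $\sum_j\rho_j=1$ and $\sum_j(x-x_j)\rho_j=0$, taking for $c_2$ the mean value of $\mathfrak e_i$ gives $B(1,1)=B(\bx,1)=0$. The right-hand sides of \eqref{eq:b} and \eqref{eq:cF} are then successively independent of $Q$, so all the coefficients can be taken constant.

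We use these constants on $D$. Steps 1--5 remain valid provided that \eqref{eq:B} and \eqref{eq:cF} hold up to $O(\de^\infty)$ on interior cells, and that $B(1,1)=O(\de^\infty)$ on the cells of \eqref{eq:rough}. Both facts follow from Lemma \ref{lem:bdry}. \qed

\subsection{Comparison with It\^o sums}

From now on the coefficients are those of Theorem \ref{thm:exp}. Taking $\la$ small in terms of $\kappa$ gives the bounds on $C^n_F$ in Theorem \ref{thm:main}. The following a priori estimate is deduced from Theorem \ref{thm:exp} in Appendix B.

\begin{lemma}\label{lem:apriori}
We have $\Gamma(\tau)\prec\de$. In particular, the event $\Omega_n=\{\tau=\bar T\}$ has probability tending to one.
\end{lemma}

We return to the macroscopic variables. Let $K=\lceil\de^{-2}\rceil$ and $t_k=kK\ep^2$, so that $t_{k+1}-t_k\sim\ep$. Put
\[
U_k(x)=(P_1u_{((k-1)K)\wedge\tau})(x/\ep),\qquad\Delta_kN=N_{t_{k+1}}-N_{t_k},\qquad\mathcal R^n=(\partial_t-\Delta)Y^n .
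\]

\begin{proposition}\label{prop:ito}
There is $\nu\in(0,\frac14]$ with the following property. If $t_m\le T$ and $\vp\in\mathcal C^2([0,t_m]\times[0,1])$ is deterministic and vanishes at $x=0,1$, then on $\Omega_n$,
\[
\int_0^{t_m}\sca{\mathcal R^n_s,\vp_s}\,ds=\sum_{k<m}\Big\{\Delta_kW^n\big(\vp_{t_k}f(U_k)\big)+\Delta_kZ^n\big(\vp_{t_k}ff'(U_k)\big)\Big\}+O_\prec\big(\de^\nu\|\vp\|_{\mathcal C^2}\big).
\]
\end{proposition}

\begin{proof}
Assume that $\|\vp\|_{\mathcal C^2}=1$. The left-hand side is $\int_0^{mK}\sca{R_s,\phi_s}ds$, where $\phi(s,x)=\ep\vp(\ep^2s,\ep x)$. We have
\[
[\phi]_i\le C,\qquad[\phi]_i'\le C\de^4,\qquad\|\phi\|_{L^2}\le C\de^{-1},\qquad\|(\phi(z_Q))\|_{2,1}\le C\de^{-2}.
\]
For $kK\le i<(k+1)K$, the functions $\bar u^{i-h}$ on $[i,i+1]$ and $u_{(i-2h)\wedge\tau}$ differ from $U_k(\ep\,\cdot)$ by at most $C\de^{1-\ga}K^{1/4}\le\de^{1/3}$. By Lemma \ref{lem:first}, replacing $f(\bar u^{i-h})$ with $f(U_k)$ and $\vp_s$ with $\vp_{t_k}$ in the integral of $R^\flat$ costs $O_\prec(\de^{1/3})$. By \eqref{eq:WZ}, this gives the sum against $W^n$.

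The integral of $R^\sharp$ equals $\sum_Q\phi(z_Q)R^\sharp_Q+O_\prec(\de^2)$, by Lemma \ref{lem:an}(c) and \eqref{eq:sharp}. Since $|\phi|\le\ep^2\operatorname{dist}(x,\partial D)$, the cells which are not interior have total weight at most $Cd^2$, and contribute $O_\prec(\de^{3/2})$. By Theorem \ref{thm:exp}, the interior cells contribute $\de^2\sum_i\zeta_i(g_i)+O_\prec(\de^\nu)$, where
\[
g_i=\sum_{j:\,Q\text{ interior}}\phi(z_Q)\,ff'\big(u_{(i-2h)\wedge\tau}(x_j)\big)\,\rho_j .
\]
Let $\tilde g_i=g_i-\ep\,(\vp_{t_k}ff'(U_k))(\ep\,\cdot)$. Then $[\tilde g_i]_i\le C\de^{1/3}$ for $i\ge d$, and $[\tilde g_i]_i\le C$ for $i<d$. Moreover $\zeta_i(\tilde g_i)$ is $O_\prec(\de^{1/3})$ or $O_\prec(1)$ accordingly, and $E[\zeta_i(\tilde g_i)|\cf_{i-2h}]=O(\de^\infty)$ by Lemma \ref{lem:dec}. Lemma \ref{lem:mart} gives $\de^2\sum_i\zeta_i(\tilde g_i)\prec\de^{1/3}$, and we conclude by \eqref{eq:WZ}.
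\end{proof}

\section{Approximations in law}\label{sec:law}

\subsection{Preliminary results}

The estimates above lose factors $\de^{-\kappa}$. We now prove two bounds which do not. Let $Z^{n,r}$ be defined by \eqref{eq:Z} with $r$ in place of $h$.

\begin{lemma}\label{lem:Z}
Let $\|g\|_*=\|g\|_{L^1}+\ep\sup|g'|+\de^{1/2}\|g\|_{L^2}$. For $s<t\le2T$ and $1\le r\le h$,
\[
\|Z^n_t(g)-Z^n_s(g)\|_2\le C(t-s+\ep^2)^{1/2}\|g\|_*,\qquad\|Z^n_t(g)-Z_t^{n,r}(g)\|_2\le Cr^{-1}\|g\|_* .
\]
\end{lemma}

\begin{proof}
We have $[\hat g]:=[\hat g]_0\le C\|g\|_*$ and $\|\hat g\|_{L^2}=\de\|g\|_{L^2}$. Split $\hat g$ over the intervals $[x_j,x_{j+1}]$, and use on each of them the weighted bound in Lemma \ref{lem:an}(d). This gives
\begin{equation}\label{eq:zp}
\|\zeta^r_i(\hat g)\|_p\le C_pr^C[\hat g].
\end{equation}
Since $\zeta_i^1$ depends only on $V$ on $[i-1,i+1]$, \eqref{eq:mcl} shows that a sum of $N$ consecutive $\zeta_i^1(\hat g)$ has variance at most $CN[\hat g]^2$.

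Now let $r\le r'\le\min(2r,h)$ and $\mathcal E_i=\zeta_i^{r'}(\hat g)-\zeta_i^r(\hat g)$. This is the centred version of
\[
\int_i^{i+1}\sca{V_t,\hat gX_t}\,dt,\qquad X_t=\int_{i-r'}^{i-r}P_{t-s}V_s\,ds .
\]
The field $X$ is $\cf_{i-r}$-measurable and extends smoothly to $[i-\frac12,i+2]\times\R$. Its $\mathcal C^{10}$ norm on each unit box has $L^8$ norm at most $Cr^C$. Expand it in a Fourier series near each $[i,i+1]\times[x_j,x_{j+1}]$. The integral becomes $\sum a_\iota\vartheta_\iota$, where $a_\iota$ is $\cf_{i-r}$-measurable, $\vartheta_\iota$ is $\cf^i$-measurable, and $\sum\|a_\iota\|_8\|\vartheta_\iota\|_8\le Cr^C[\hat g]$.

By \eqref{eq:mcl}, replacing $X$ with an independent copy changes the second moment of the integral by at most $Cr^C\alpha(r)^{1/4}[\hat g]^2$. After this replacement (H2) applies. Hence
\[
E\mathcal E_i^2\le Cr^C\big(\de^2\|g\|^2_{L^2}+\alpha(r)^{1/4}[\hat g]^2\big)\le Cr^{-3}\|g\|_*^2,
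\]
where we used $r\le h\prec1$. We bound $E[\mathcal E_i\mathcal E_{i'}]$ in this way if $|i-i'|\le6r$. Otherwise, \eqref{eq:mcl} and \eqref{eq:zp} bound it by $Cr^C\alpha(|i-i'|/2)^{1/4}[\hat g]^2$. A sum of $N$ consecutive $\mathcal E_i$ thus has variance at most $CNr^{-2}\|g\|_*^2$. Both assertions follow by summing over dyadic scales and using \eqref{eq:WZ}.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $N\in\{W^n,Z^n\}$ and $\Phi_k=\sum_{l=1}^{l_0}\vp_{k,l}G_{k,l}$ for $t_k\le T$. Assume that the $\vp_{k,l}$ are deterministic, and that each $G_{k,l}$ is $f(U_k)$, $ff'(U_k)$ or a uniformly bounded $\cf_{(k-1)K}$-measurable constant. Then, for $p\ge4$,
\[
\Big\|\sum_k\Delta_kN(\Phi_k)\Big\|_p\le C_p\Big\|\Big(\ep\sum_k\|\Phi_k\|_{L^2}^2\Big)^{1/2}\Big\|_p+C_{p,l_0}\,\de^{1/4}\max_{k,l}\|\vp_{k,l}\|_{\mathcal C^1}.
\]
\end{lemma}

\begin{proof}
Normalise the maximum to be one, and let $M_k=\Delta_kN(\Phi_k)$ and $\mathcal G_k=\cf_{kK}$. By Lemma \ref{lem:dec}, $E[M_k|\mathcal G_{k-1}]=O(\de^\infty)$. Note that $\ep|\partial_x\Phi_k|\le C_{l_0}\de^{1-\ga}$. Lemma \ref{lem:dec}, combined with (H2) or Lemma \ref{lem:Z}, then gives
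\[
E[M_k^2|\mathcal G_{k-1}]\le C\ep\big(\|\Phi_k\|^2_{L^2}+C_{l_0}\de\big)+O(\de^\infty).
\]
Finally $M_k\prec\de$. For $W^n$ this is Lemma \ref{lem:first}. For $Z^n$ it is Lemma \ref{lem:mart}, applied to $K$ terms of size $O_\prec(\de^2)$ with memory $2h$. Hence $(\sum\|M_k\|_p^p)^{1/p}\prec\de^{1-2/p}\leq\de^{1/2}$. Apply Lemma \ref{lem:mart} with $L=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent\textbf{Step 1: the noises.} By (H2) and Lemma \ref{lem:Z}, the maps $(t,g)\mapsto W^n_t(g),Z^n_t(g)$ are asymptotically equicontinuous from $[0,T]\times\mathcal C^1$ to $L^2(\Omega)$. A diagonal argument gives convergent subsequences, and the bounds in (i) pass to the limit. The limit has independent increments by (H3), since $h\ep^2\to0$. Lemma \ref{lem:iso} with deterministic $\Phi_k$ shows that its increments have fourth moments $O(|t-s|^2)$. It is therefore continuous, hence Gaussian. These fourth moment bounds also show that the covariances converge. This proves (i).

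\smallskip

\noindent\textbf{Step 2: tightness.} Let $\theta=\de^{\nu/6}$, with $\nu$ as in Proposition \ref{prop:ito}, and let $\mathsf p_t$ be the kernel of $S_t$. We have
\[
S_\theta Y^n_{t_m}(x)=S_{t_m+\theta}\psi(x)+\int_0^{t_m}\sca{\mathcal R^n_s,\vp^z_s}\,ds,\qquad\vp^z_s=\1_{s<t_m}\mathsf p_{t_m+\theta-s}(x,\cdot),
\]
where $z=(t_m,x)$. On $[0,t_m)$, the $\mathcal C^2$ norm of $\vp^z$ is at most $C\theta^{-3}=C\de^{-\nu/2}$. Also $\|\vp^z-\vp^{z'}\|_{L^2}^2\le C|z-z'|$, and the corresponding Riemann sum over the $t_k$ differs from this integral by at most $C\ep\de^{-\nu}$. By Proposition \ref{prop:ito} and Lemma \ref{lem:iso}, the increment of $\1_{\Omega_n}S_\theta Y^n$ between two such points has $L^p$ norm at most $C_p(|z-z'|^{1/2}+\de^{\nu/2})$.

By Lemma \ref{lem:apriori}, $\1_{\Omega_n}|Y^n_t-S_\theta Y^n_{t_m}|\prec\theta^{1/4}$ for $t\in[t_m,t_{m+1}]$. So, for all $z,z'$ and $p$,
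\[
\big\|\1_{\Omega_n}(Y^n(z)-Y^n(z'))\big\|_p\le C_p\big(|z-z'|^{1/2}+\de^{\nu/25}\big).
\]
On a grid of mesh comparable to $\ep^2$ in time and $\ep$ in space, the right-hand side is at most $C_p|z-z'|^{\nu/50}$ for $z\neq z'$. On $\Omega_n$, the oscillation of $Y^n$ in each box of this grid is at most $C\de^{1-\ga}$. Kolmogorov's criterion gives tightness.

\smallskip

\noindent\textbf{Step 3: identification.} Consider a subsequence along which $(Y^n,W^n,Z^n)$ converges in law to some $(Y,W,Z)$. By (H3), the increments of $(W,Z)$ after time $t$ are independent of the past of $(Y,W,Z)$ up to $t$.

Let $\vp(x)=\sin(\pi lx)$ and let $t_m\to t$. By Proposition \ref{prop:ito}, the quantity
\[
\sca{Y^n_{t_m}-\psi,\vp}-\int_0^{t_m}\sca{Y^n_s,\vp''}\,ds
\]
differs from the corresponding It\^o sum by a term tending to zero in probability. For an integer $L$, let $\Pi_L$ be the projection on the first $L$ sine functions, and let $s_L(r)=(\lfloor Lr\rfloor-1)^+/L$. For $F\in\{f,ff'\}$, replace $\vp F(U_k)$ in the sum with $\Pi_L[\vp F(Y^n_{s_L(t_k)\wedge\ep^2\tau})]$. By Lemma \ref{lem:iso}, the limit superior of the $L^4$ norm of the error is at most
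\[
C\,\Big\|\Big(\int_0^T\big\|\vp F(Y_r)-\Pi_L[\vp F(Y_{s_L(r)})]\big\|_{L^2}^2\,dr\Big)^{1/2}\Big\|_4 ,
\]
which tends to zero as $L\to\infty$. For fixed $L$, and up to a term tending to zero in probability, the modified sum is a continuous function of $Y^n$ and of finitely many values of $(W^n,Z^n)$. It therefore converges to the corresponding elementary It\^o integral. Letting $L\to\infty$, we see that $Y$ satisfies \eqref{eq:lim} tested against $\vp$. By Section \ref{sec:limeq}, this proves (ii) when $f$ and its derivatives are bounded.

\smallskip

\noindent\textbf{Step 4: conclusion.} For general $f$, take a compactly supported smooth $f_L$ which agrees with $f$ on $[-L-1,L+1]$. The coefficients do not depend on $f$. So the solutions associated with $f$ and $f_L$ coincide as long as one of them stays in $(-L,L)$, both for \eqref{eq:ren} and for \eqref{eq:lim}. The solution of \eqref{eq:lim} is global, and (ii) follows by letting $L\to\infty$.

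For the direct implication in (iii), take $f=2+\tanh$. If $Y$ solves both equations, then $\int\sca{\Phi\,ff'(Y),dZ}=0$ for all locally bounded predictable $\Phi$. Choosing $\Phi=g/ff'(Y)$ gives $Z=0$. The converse is clear, and (iv) is part of Theorem \ref{thm:exp}. \qed

\subsection{Stationary fields}

In the examples, we compute the covariances of $Z^{n,r}$ for fixed $r$ and then let $r\to\infty$, as Lemma \ref{lem:Z} allows. The following observation reduces this to single time steps. Assume that $V$ is invariant in law under integer time shifts, and put $\varpi_i(g)=\de^{-1}\int_i^{i+1}\sca{V_t,\hat g}\,dt$. By (H2), this is bounded in $L^2$. By \eqref{eq:WZ},
\begin{equation}\label{eq:cov}
\begin{aligned}
E[Z^{n,r}_t(g)^2]&=t\sum_{i\in\mathbb Z}E[\zeta^r_0(\hat g)\zeta_i^r(\hat g)]+o(1),\\
E[Z^{n,r}_t(g_1)W^n_t(g_2)]&=t\sum_{i\in\mathbb Z}E[\zeta^r_0(\hat g_1)\varpi_i(g_2)]+o(1),
\end{aligned}
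\end{equation}
and both series converge uniformly in $n$, by \eqref{eq:mcl} and \eqref{eq:zp}.

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Conditions (H1) and (H3) are immediate, and (H2) follows from Young's inequality. The covariance of $W^n$ converges to that of $\sigma\mathcal W$.

Let $\mathcal J$ be the $\sigma$-field of events invariant under space translations, and let $\tilde p$ be the heat kernel of $\R$. Let $\chi^r_i$ be the centred version of
\[
E\Big[\int_i^{i+1}\!\!\int_{i-r}^t\int_\R V(t,0)\,\tilde p_{t-s}(y)\,V(s,y)\,dy\,ds\,dt\ \Big|\ \mathcal J\Big].
\]
For fixed $r$, replacing $p$ with $\tilde p$ changes $\zeta^r_i(\hat g)$ by $O(\ep)$ in $L^2$. By the mean ergodic theorem, $\zeta_i^r(\hat g)\to\chi_i^r\int g$ in $L^2$. By \eqref{eq:cov} and Lemma \ref{lem:Z}, the limit
\begin{equation}\label{eq:varsigma}
\varsigma^2=\lim_{r\to\infty}\sum_{i\in\mathbb Z}E[\chi^r_0\chi^r_i]
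\end{equation}
exists, and $E[Z_t(g)^2]=t\varsigma^2(\int g)^2$. Thus $Z_t(g)=\varsigma\beta_t\int g$, and $\varsigma=0$ if $\mathcal J$ is trivial.

Since $\de\varpi_i(1)\to0$, the ergodic theorem also gives $E[\int_i^{i+1}V(t,0)dt\,|\,\mathcal J]=0$. Hence $E[\chi_0^r\varpi_i(g)]=0$, and each term of the second series in \eqref{eq:cov} tends to zero. So $\beta$ and $\mathcal W$ are independent. Finally, the whole-line version of \eqref{eq:b} is an integral of the covariance against $y\,\tilde p_{t-s}(y)$. It vanishes if the covariance is even in space.
\end{proof}

\subsection{Donsker and Kac--Stroock approximations}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
In cases (i) and (ii) we have $V_t=\sum_kv^k_t\,\tilde e_k$, where $(\tilde e_k)$ is orthonormal in $L^2(D)$. In case (ii), the $\tilde e_k$ are the normalised indicators of consecutive intervals of length $\ep$.

\smallskip

\noindent\textbf{Step 1: Hypothesis \ref{hyp}.} The inequalities of Marcinkiewicz--Zygmund and Bessel give $\|V_t(J)\|_p\le C_p|J|^{1/2}$. This is (H1), and it provides a version with continuous primitives. The covariance of $v^k$ is $\1_{\lceil t\rceil=\lceil s\rceil}$ or $e^{-2|t-s|}$, which is the kernel of a contraction of $L^2(\R)$. This gives (H2).

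Condition (H3) is clear in the Donsker case. In the Kac--Stroock case, $(v^k)_k$ is a stationary Markov process. The products $\prod_{k\in A}v^k$ form an orthonormal basis of eigenfunctions of its semigroup, with eigenvalues $e^{-2|A|t}$. So we can take $\alpha(r)=e^{-2r}$.

In case (iii), the variables $v^k_t$ are multiplied by $H_{\lceil t\rceil}(k/n)$. The covariance is unchanged, different time steps remain independent, and (H1) follows by conditioning on $H$. In all three cases, the covariance of $W^n$ converges to that of $\mathcal W$.

\smallskip

\noindent\textbf{Step 2: the second noise.} In cases (i) and (ii), for $s<t$,
\[
\sca{V_t,\hat gP_{t-s}V_s}=\sum_{k,l}v^k_tv^l_s\,\sca{\tilde e_k,\hat gP_{t-s}\tilde e_l}.
\]
By the independence of the $v^k$, its variance is at most $C\|\hat gP_{t-s}\|_{HS}^2\le C\ep(t-s)^{-1/2}\|g\|^2_{L^2}$. Thus $\zeta^r_i(\hat g)\to0$ in $L^2$ for fixed $r$. By \eqref{eq:cov} and Lemma \ref{lem:Z}, $Z=0$.

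In case (iii), the same bound holds for the conditional variance given $H$, while
\[
E[\zeta^r_i(\hat g)\,|\,H]=\int_0^1\!\!\int_0^t\sum_{k=1}^n\big(H_{i+1}(k/n)^2-1\big)\sca{\tilde e_k,\hat gP_s\tilde e_k}\,ds\,dt .
\]
The quantity $n\sca{\tilde e_k,\hat gP_s\tilde e_k}$ is bounded by $(4\pi s)^{-1/2}\sup|g|$. It converges to $(4\pi s)^{-1/2}g(x)$ when $k/n\to x\in(0,1)$. Therefore, in $L^2$,
\[
\zeta^r_i(\hat g)\longrightarrow\frac2{3\sqrt\pi}\int_0^1\big(H_{i+1}(x)^2-1\big)g(x)\,dx .
\]
These limits are i.i.d.\ and are uncorrelated with all the $\varpi_{i'}$. By \eqref{eq:cov}, $Z$ is independent of $W$ and has the stated covariance.

\smallskip

\noindent\textbf{Step 3: the coefficients.} All three noises are invariant in law under the time shift by $1/n$. In case (i) the basis is complete. So, for functions of $x$ alone,
\[
E\sca{V_t,g_1P_{t-s}(g_2V_s)}=E[v^1_tv^1_s]\int g_1g_2(x)\,p_{t-s}(x,x)\,dx ,
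\]
and \eqref{eq:b} gives $b=0$. In case (ii), the second part of Theorem \ref{thm:main}(iv) applies with $a_n=\ep\lceil1/\ep\rceil$. The whole-line version of \eqref{eq:b} is then an integral of $(y-x)\tilde p_{t-s}(x-y)$ over a union of squares $J\times J$, which vanishes by antisymmetry.
\end{proof}

\section{Appendix A: heat kernel estimates}

By the method of images, for $x,y\in D$ and $0<r\le3\bar T$,
\begin{equation}\label{eq:gauss}
|\partial_x^a\partial_y^{a'}p_r(x,y)|\le Cr^{-(1+a+a')/2}e^{-(x-y)^2/Cr}.
\end{equation}
Let $\tilde p$ be the heat kernel of $\R$, and extend $p_r(x,\cdot)$ by zero outside $D$. On either side of $\partial D$, the difference $p_r(x,y)-\tilde p_r(x-y)$ satisfies \eqref{eq:gauss} with the additional factor
\begin{equation}\label{eq:extra}
\exp\big(-\operatorname{dist}(x,\partial D)^2/Cr\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:an}]
For an interval $J$, integration by parts gives
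\begin{equation}\label{eq:ibp}
|\sca{\mu_t,g\1_J}|\le\Big(\sup_J|g|+|J|\sup_J|\partial_xg|\Big)\sup_{J'\subset J}|\mu_t(J')| .
\end{equation}
This proves (a), the bound on $\mu_Q$ and the first part of (c). The second part of (c) follows from the interpolation estimate $[\phi-\sum_j\phi(z_Q)\rho_j]_i\le C[\phi]_i'$.

For (b), suppose that $|\mu_t(J)|\le\omega(x)^m|J|^{1/3}$ for all $J=[x,x']$ of length at most one. Divide $D$ into intervals of length comparable to $\min(1,\sqrt r)$, and combine \eqref{eq:gauss} with \eqref{eq:ibp}. We get
\begin{equation}\label{eq:sing}
|P_r\mu_t|+|\partial_xP_r\mu_t|\le C\omega^m\big(r^{-5/6}+r^{m/2}\big).
\end{equation}
Since $r^{-5/6}\in L^{8/7}(0,1)$, H\"older's inequality in time gives (b).

By (H1) and Kolmogorov's criterion, the $\frac13$-H\"older seminorm of a primitive of $V_t$ on an interval of length two has bounded moments of all orders. So does its $L^8$ norm over a unit of time. To obtain (d), bound the $p$th power of the supremum over these boxes by the sum of the $p$th powers. Without the weight there are $O(\de^{-6})$ boxes. With the weight, $\sum_l\omega(x_l)^{-p}\le C$ for $p\ge2$.
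\end{proof}

\begin{lemma}\label{lem:bdry}
In Step 6 of the proof of Theorem \ref{thm:exp}, the numbers $B(1,1)$, $B(\bx,1)$, $B(1,\bx)$ and $m_{F,Q}$, computed on $D$ and on $\R$ with the same constant coefficients, differ by $O(\de^\infty)$ on interior cells. For $B(1,1)$, this holds as soon as $\operatorname{dist}(x_j,\partial D)\ge h$.
\end{lemma}

\begin{proof}
The number $B(1,1)$ contains a single kernel $p_r(x,\cdot)$, with $r\le h+1$ and $|x-x_j|\le4$. The factor \eqref{eq:extra} is then at most $e^{-h/C}=O(\de^\infty)$, since $h\ge\log^2\ep$.

In general, each number is the expectation of an expression in a bounded number of independent copies of $V$. This expression is built from $1$ and $\bx$ by the operations of Lemma \ref{lem:an}(a),(b), on windows of length at most $C\ell$, and by evaluations at $z_Q$. Let $\tilde\ci_s$ be the whole-line version of $\ci_s$. For an interior cell and any $N$, we have on $D$
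\[
|\ci_s\mu-\tilde\ci_s\mu|_{m+N}\le C_{m,N}\,\ell^{1+m/2}d^{-N}|\mu|^-_m .
\]
Indeed, at points within distance $d/2$ of $\partial D$ we have $\omega\ge d/2$. At the other points, \eqref{eq:extra} is at most $e^{-d^2/C\ell}$. Replace the operators one at a time, starting with the innermost, and propagate the error in the norms with the additional weight $\omega^N$. The total error is at most $C_N\ell^{C(N+1)}d^{-N}\le C_N\de^{(N-1)/8}$, and $N$ is arbitrary.
\end{proof}

\section{Appendix B: A priori estimate on the solution}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
For $z=(t,x)$ with $t\in\{0,\dots,\bar T\}$, let $\phi^z_s=\1_{0<s\le t}\,p_{t+1-s}(x,\cdot)$. Then
\[
P_1u_t(x)=P_{t+1}u_0(x)+\int\sca{R_s,\phi^z_s}\,ds .
\]
Take two such points with $t'\le t$, and set $\phi=\phi^z-\phi^{z'}$ and $\varrho=1+|z-z'|\le C\de^{-2}$. Use \eqref{eq:gauss} for each kernel separately if $t-i\le4\varrho^2$, and for their difference otherwise. This gives
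\[
\|\phi\|_{L^2}\le C\varrho^{1/2},\qquad[\phi]_i\le C\min\big(1,\varrho/\sqrt{t-i}\big),\qquad\sum_i[\phi]_i'\prec1 .
\]
In particular $\|(\phi(z_Q))\|_{2,1}\prec\varrho$. We now estimate each contribution on the event $\{\tau\ge t\}$.

The initial condition contributes at most $C\de^2\varrho$. By Lemma \ref{lem:first}, $R^\flat$ contributes $O_\prec(\de\varrho^{1/2})$. By Lemma \ref{lem:an}(c) and \eqref{eq:sharp}, $R^\sharp$ contributes $\sum_Q\phi(z_Q)R^\sharp_Q+O_\prec(\de^2)$. Since $p_r(x,y)\le C\operatorname{dist}(y,\partial D)/r$, the cells which are not interior have total weight $O_\prec(d^2)$, and contribute $O_\prec(\de^{3/2})$. On the interior cells we apply Theorem \ref{thm:exp}. Its right-hand side is centred with memory $2h$ and is $O_\prec(\de^2)$. By (N2), these cells contribute $O_\prec(\de^2\varrho)$. As $\de^2\varrho\le C\de\varrho^{1/2}$, we have proved that
\begin{equation}\label{eq:boot}
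\1_{\tau\ge t}\,|P_1u_t(x)-P_1u_{t'}(x')|\prec\de\,(1+|z-z'|)^{1/2}.
\end{equation}

Take the maximum over integer times and over points $x,x'$ in a net of mesh $\de$. Since $|\partial_xP_1u_t|\le1$ for $t\le\tau$, the bound \eqref{eq:boot} holds for all $x,x'$ and all integers $t,t'\le\tau$, with a single random constant $O_\prec(\de)$.

Finally, let $s\in[2,\tau]$ and $t=\lfloor s\rfloor-2$. Then
\[
u_s=P_{s-t-1}(P_1u_t)+(\ci_tR)_s .
\]
The last term is $O_\prec(\de)$ in the norm $|\cdot|_0$, uniformly in $s$. Since $s-t-1\in[1,2]$, odd reflection and \eqref{eq:boot} show that the first term has gradient $O_\prec(\de)$ and differs from $P_1u_t$ by $O_\prec(\de)$. For $s\le2$ we use $u_s=P_su_0+(\ci_0R)_s$ instead. Hence $\Gamma(\tau)\prec\de$.

On $\{\tau<\bar T\}$ we have $\Gamma(\tau)=\de^{1-\ga}$. By Markov's inequality, this event has probability $O(\de^\infty)$.
\end{proof}

\end{document}
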